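\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cuspa}{\mathfrak{a}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The error term in the first moment of Rankin--Selberg convolutions on $\GL(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the first moment of the Rankin--Selberg convolutions of a newform with the Maass forms of level $M$ in a spectral window of height $T$ and width $G$, twisted by the $n$th Fourier coefficient. We bound its error term uniformly in all parameters, and show that at the central point its root mean square has order $(TG/M)^{1/2}$. For a holomorphic newform the asymptotic formula therefore holds, in almost all windows, for $n$ almost as large as the size $MTG$ of the family. This range is optimal. We also show that square-root cancellation can fail in an individual window. As a consequence of our bounds, a newform of level dividing $M$ and archimedean size $\kappa$ is determined by its central values against the Maass forms with $|r_j|\ll M^\epsilon\kappa^{5/6+\epsilon}$.
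\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to find the true size of the error term in the spectral first moment of Rankin--Selberg convolutions on $\GL(2)$, and to apply the resulting estimates to the determination of newforms by central values.

Let $\phi$ be a newform whose level divides $M$, and let $\{u_j\}$ be an orthonormal basis of Maass cusp forms of level $M$. The moment in question is
\[
\sum_j\frac{h(r_j)}{\cosh(\pi r_j)}\rho_j(n)\scrL(1/2+it,\phi\times\overline{u_j})+\text{continuous spectrum}.
\]
When $h$ selects the window $|r_j-T|\ll G$, there are about $MTG$ terms, each of expected size $1/M$. The main term is roughly $C_\phi(n)TG/\sqrt n$. So the best one can hope for is an error of size $(TG/M)^{1/2}$, and an asymptotic formula for $n$ up to $MTG$. Hoffstein, Lee and Nastasescu \cite[Theorem~1.9]{HLN} bounded the error by
\begin{equation}\label{e:HLN}
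(nMT)^\epsilon\,2^{k/2}\,n^{\frac12+\theta}\,(T+G|t|),
\end{equation}
where $k$ is the weight and $\theta$ is an exponent toward the Ramanujan conjecture. This permits at most $n\ll G$. For fixed holomorphic $\phi$ and $t=0$, we reach $n\le (MT^{1/2}G^{3/2})^{1-\epsilon}$ in every window, and the full range $n\le (MTG)^{1-\epsilon}$, with the square-root error, in almost every window.

We start from the exact formula of \cite{HLN}, which follows a method of Goldfeld and Zhang \cite{GZ}. In \S\ref{s:formula} we rederive it so that the error is one shifted convolution sum, with a kernel given by one Mellin integral. In \S\ref{s:kernel} we show that only frequencies beyond about $TG$ contribute to this integral. There Stirling's formula applies uniformly, and the stationary points are governed by a rational function of degree two. Counting the lattice points near its values gives the individual bound. The kernels attached to different spectral parameters are almost orthogonal, and this gives the mean square.

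The closest earlier work besides \cite{HLN} concerns the case where $\phi$ is an Eisenstein series, $M=1$ and $t=0$. There the exact formula is that of Kuznetsov and Motohashi \cite{Mot}. Using Jutila's evaluation of its kernel \cite{Jut}, Balkanova, Huang and S\"odergren \cite[Theorem~5.1]{BHS} bounded the leading shifted sum by $(nT/G)^{1/2+\epsilon}$. For $M=1$, $t=0$ and fixed $\phi$, our Theorem~\ref{thm:pointwise} is the cuspidal counterpart of their bound. For holomorphic families of level one, Wang and Wang \cite[Theorem~3.1]{WW} obtain a negligible error in the range corresponding to $n\le G^2T^{-\epsilon}$. First moments in the level aspect are treated in \cite{HT}, \cite{HK} and \cite{CH}. We know of no earlier improvement of \eqref{e:HLN} in its generality.

\begin{remark}
As in \cite[Theorem~1.9]{HLN}, the central character is trivial. We treat $G=T^\alpha$ for all $0<\alpha<1$. We omit the endpoint $\alpha=1$, where the test function of \cite{HLN} is no longer concentrated near $T$.
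\end{remark}

\subsection{Preliminaries}

Let $\phi$ be a cuspidal newform of level $N$ and trivial character, of one of the two shapes
\[
\phi(z)=\sum_{m\ge1}C_\phi(m)m^{\nu}e(mz),\qquad
\phi(z)=\sum_{m\ne0}C_\phi(m)\sqrt y\,K_\nu(2\pi|m|y)e(mx).
\]
In the first case $\phi$ is holomorphic of weight $k$ and $\nu=\frac{k-1}2$. In the second it is a Maass form with eigenvalue $\frac14-\nu^2$. We normalize $C_\phi(1)=1$, set $C_\phi(m)=0$ for the indices that do not occur, and put $\kappa=1+|\nu|$. Both $\nu^2$ and $C_\phi(m)$ are real.

Write $\sigma_z(m)=\sum_{d\mid m,\,d>0}d^z$. We choose $\theta\le7/64$ so that $|C_\phi(m)|\le\sigma_0(m)|m|^\theta$ and, in the Maass case, $|\Re\nu|\le\theta$; see \cite{Kim}. For holomorphic $\phi$ we take $\theta=0$, by Deligne's theorem. We also have \cite[Proposition~19.6]{DFI}
\begin{equation}\label{e:RS}
\sum_{1\le m\le X}C_\phi(m)^2\ll X(N\kappa X)^\epsilon .
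\end{equation}
For fixed $\phi$ this sum is asymptotic to a positive multiple of $X$.

\subsection{The spectrum of $\Gamma_0(M)\backslash\HH$}

Let $N\mid M$. We take an orthonormal basis
\[
u_j(z)=\sum_{m\ne0}\rho_j(m)\sqrt y\,K_{ir_j}(2\pi|m|y)e(mx)
\]
of Hecke--Maass cusp forms for $\Gamma_0(M)$, oldforms included. Let $\tau_\cuspa(1/2+ir,m)$ be the corresponding coefficients of the Eisenstein series at the cusp $\cuspa$. A superscript $(M)$ removes the Euler factors at primes dividing $M$. Following \cite{HLN}, put
\[
\scrL(s,\phi\times\overline{u_j})=\zeta^{(M)}(2s)\sum_{m\ge1}\frac{C_\phi(m)\overline{\rho_j(m)}}{m^s},
\]
and define $\scrL_\cuspa(s,ir;\phi)$ with $\tau_\cuspa(1/2+ir,m)$ in place of $\rho_j(m)$. By Rankin--Selberg theory these functions continue to $\Re s\ge1/2$, with at most a pole at $s=1$. After division by $\cosh(\pi r)^{1/2}$ they grow at most polynomially in all parameters.

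\subsection{First moments}

Fix a small $\eta>0$. Throughout, $T\ge2$ and
\begin{equation}\label{e:range}
T^\eta\le G\le T^{1-\eta},\qquad \kappa+|t|\le T^{1-\eta}G .
\end{equation}
We call $h$ a \emph{$(T,G)$-window} if it is even, holomorphic for $|\Im r|\le2$, vanishes at $\pm i/2$, and satisfies
\[
h^{(j)}(r)\ll_{j,A}G^{-j}\Big(1+\frac{\big||\Re r|-T\big|}G\Big)^{-A}
\]
in that strip for all $j,A\ge0$. An example is the test function of \cite{HLN},
\[
h_{T,G}(r)=\Big(e^{-(\frac{r-T}G)^2}+e^{-(\frac{r+T}G)^2}\Big)\frac{r^2+\frac14}{r^2+C},\qquad C\ge9\text{ fixed}.
\]
Implied constants may depend on $\epsilon$, $\eta$, exponents such as $A$ and $B$, and the constants in the definition of a window. They do not depend on $\phi$ unless $\phi$ is said to be fixed.

The first moment is
\begin{multline*}
K(s,\phi;n,h)=\sum_j\frac{h(r_j)}{\cosh(\pi r_j)}\rho_j(n)\scrL(s,\phi\times\overline{u_j})\\
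+\sum_\cuspa\frac1{4\pi}\int_\R\frac{h(r)}{\cosh(\pi r)}\tau_\cuspa(1/2+ir,n)\scrL_\cuspa(s,ir;\phi)\,dr .
\end{multline*}
With $d^*r=\pi^{-2}r\tanh(\pi r)\,dr$, its main term is
\[
\cM=\zeta^{(M)}(2s)\frac{C_\phi(n)}{n^s}\int_\R h(r)\,d^*r
+\zeta(2-2s)\frac{\varphi(M)}M\Big(\frac{4\pi^2}M\Big)^{2s-1}\frac{C_\phi(n)}{n^{1-s}}\int_\R h(r)\Xi(s,r)\,d^*r ,
\]
where $\Xi(s,r)$ denotes
\[
\prod_\pm\frac{\Gamma(1-s+\nu\pm ir)}{\Gamma(s+\nu\pm ir)}
\quad\text{or}\quad
\frac{\cos^2\pi s+\cos\pi(\nu+ir)\cos\pi(\nu-ir)}{\pi^2}\prod_{\pm,\pm}\Gamma(1-s\pm\nu\pm ir)
\]
according as $\phi$ is holomorphic or not. At $s=1/2$ the poles cancel, and
\begin{equation}\label{e:main}
\cM=\frac{\varphi(M)}M\frac{C_\phi(n)}{\sqrt n}\int_\R h(r)\Big(\ell_\phi(r)+\log\frac M{4\pi^2n}+\sum_{p\mid M}\frac{\log p}{p-1}+2\gamma_0\Big)d^*r .
\end{equation}
Here $\gamma_0$ is Euler's constant and $\ell_\phi(r)=\frac12\sum_{\pm,\pm}\frac{\Gamma'}\Gamma(\frac12\pm\nu\pm ir)$. For $s=1/2+it$ we write
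\[
\cE(t;n,h)=K(s,\phi;n,h)-\cM .
\]

\begin{theorem}\label{thm:pointwise}
Assume \eqref{e:range}, let $h$ be a $(T,G)$-window, and put
\[
R=1+|t|+\frac{|T^2+\nu^2|}{TG}.
\]
For every $n\ge1$,
\begin{equation}\label{e:pointwise}
\cE(t;n,h)\ll(nMT)^\epsilon n^\theta\bigg(\frac{(nR)^{1/2}}M+\delta_{t\ne0}\Big(\frac{TG}M\Big)^{1/2}R^{1/6}\bigg).
\end{equation}
Moreover, if $1\le X,M\le T^B$, then
\begin{equation}\label{e:naverage}
\frac1X\sum_{X\le n\le2X}|\cE(0;n,h)|^2\ll T^\epsilon\,\frac{XR}{M^2}.
\end{equation}
\end{theorem}

\begin{remark}
For $\kappa\le T$ we have $R\ll T/G+|t|$, and \eqref{e:pointwise} is always stronger than \eqref{e:HLN}. At $t=0$ it saves a factor $2^{k/2}M(TG)^{1/2}$. The theorem also allows $\kappa$ and $|t|$ to be much larger than $T$.
\end{remark}

Next we let the window move, keeping $n$ fixed.

\begin{theorem}\label{thm:meansquare}
Assume \eqref{e:range}. For $T\le U\le2T$ let $h_U$ be a $(U,G)$-window, with uniform constants and depending measurably on $U$. For every $n\ge1$,
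\[
\frac1T\int_T^{2T}|\cE(t;n,h_U)|^2\,dU\ll(nMT)^\epsilon n^{2\theta}\Big(1+\frac{\kappa^2}{T^2}+\frac{G|t|}T\Big)\Big(\frac{TG}M+\frac n{M^2}\Big).
\]
\end{theorem}

Suppose that $\theta=0$, $\kappa\le T$ and $|t|\le T/G$. Then for each $n\le(MTG)^{1-\delta}$ the error is at most $(MTG)^{-\delta/4}TG/\sqrt n$, outside a set of $U$ of measure $o(T)$. The next theorem shows that this order of magnitude is the true one, and that the average over $U$ cannot be removed.

\begin{theorem}\label{thm:sharp}
Fix $\phi$ and $B$, and let $T\to\infty$ with $T^\eta\le G\le T^{1-\eta}$.
\begin{enumerate}
\item If $M\le T^B$ and $MG^2\le X\le MT^{1-\eta}G$, then
\[
\frac1{XT}\sum_{X\le n\le2X}\int_T^{2T}|\cE(0;n,h_{U,G})|^2\,dU=\frac{TG}M\,T^{o(1)}.
\]
\item Let $\phi$ be holomorphic and $M=N=1$. For any $\epsilon>0$ and all large $T$, there are $n\le G^2T^\epsilon$ and $0<t\le T/G$ with
\[
|\cE(t;n,h_{T,G})|\ge(TG)^{1/2}(T/G)^{1/6}\,T^{-\epsilon}.
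\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) is unconditional for Maass forms too. It shows that no fixed power saving over $TG/\sqrt n$ can persist up to $n=MTG$. Together the two parts show that each term of \eqref{e:pointwise} is attained, up to $T^\epsilon$, for some $n$ near $MG^2$. We do not decide whether the square-root bound holds at $t=0$ for every $n\le MTG$ in \emph{every} window. For $\theta=0$, Theorem~\ref{thm:pointwise} gives it up to a factor $R^{1/2}$. This factor is $O(T^{\eta/2})$ when $G=T^{1-\eta}$ and $\kappa\le T$.
\end{remark}

The uniformity of Theorem~\ref{thm:pointwise} leads to the following.

\begin{corollary}\label{cor:determine}
For every $\epsilon>0$ there is a constant $c_\epsilon$ with the following property. Let $\phi_1,\phi_2$ be normalized newforms as above, each holomorphic or Maass, with levels dividing $M$ and parameters $\nu_1,\nu_2$. Put $\kappa=1+\max(|\nu_1|,|\nu_2|)$. If
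\[
\scrL(1/2,\phi_1\times\overline{u_j})=\scrL(1/2,\phi_2\times\overline{u_j})\qquad\text{whenever}\quad|r_j|\le c_\epsilon M^\epsilon\kappa^{5/6+\epsilon},
\]
then $\phi_1=\phi_2$. If the two forms have the same weight, or the same Laplace eigenvalue, then $5/6$ can be replaced by $3/4$.
\end{corollary}

Determination by central values goes back to Luo and Ramakrishnan \cite{LR}. For Maass forms of level one, Munshi and Sengupta \cite{MS} obtained the range $\kappa^{3+4\theta+\epsilon}$. The range in \cite[Corollary~1.11]{HLN} is $(M\kappa^2)^{1+\epsilon}$ for Maass forms and $(2^{k/2}M)^{1+\epsilon}$ for holomorphic forms. Our exponent of $M$ is best possible up to $\epsilon$. We do not expect our exponents of $\kappa$ to be.

\section{A first moment formula}\label{s:formula}

\subsection{The Bruggeman--Kuznetsov trace formula}

For $m,n\ge1$ the trace formula \cite[Chapter~9]{Iwa} reads
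\[
\sum_j\frac{h(r_j)}{\cosh(\pi r_j)}\overline{\rho_j(m)}\rho_j(n)+\text{cont.}
=\delta_{m=n}\int_\R h\,d^*r+\sum_{M\mid q}\frac{S(m,n;q)}qH^+\Big(\frac{4\pi\sqrt{mn}}q\Big),
\]
where $H^+(y)=\frac{2i}\pi\int_\R J_{2ir}(y)\frac{h(r)r}{\cosh\pi r}\,dr$. From now on we write
\[
b=\tfrac{29}{20},\quad u=b+ir,\quad w=c+i\omega,\quad h_1(r)=\frac2\pi\,u\,h(u/i),\quad j_\nu(z)=\frac{\Gamma(1-z+\nu)}{\Gamma(z+\nu)}.
\]
Since $h(\pm i/2)=0$, we may move the integral defining $H^+$ to $\Re(ir)=b$. The Mellin--Barnes formula for $J_{2u}$ then gives, for $-7/5\le c<0$,
\begin{equation}\label{e:hhat}
H^+(y)=\frac1{2\pi i}\int_{(c)}\hat h(w)\Big(\frac y2\Big)^{-2w}dw,\qquad
\hat h(w)=\int_\R h_1(r)\frac{j_u(1-w)}{\cos\pi u}\,dr .
\end{equation}
For $-7/5\le c\le1$, Stirling's formula gives
\begin{equation}\label{e:crude}
\frac{j_u(1-w)}{\cos\pi u}\ll(1+|\omega+r|)^{c+b-\frac12}(1+|\omega-r|)^{c-b-\frac12},
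\end{equation}
so $\hat h(w)\ll_h(1+|\omega|)^{2c-1}$. If $c>0$ we can move back to $\Re u=0$. The reflection formula and the evenness of $h$ then give
\begin{equation}\label{e:hhat2}
\hat h(w)=2\cos(\pi w)\int_\R h(r)\Gamma(w+ir)\Gamma(w-ir)\,d^*r
=\pi\int_\R h(r)\frac{j_{-ir}(1-w)-j_{ir}(1-w)}{\sin(\pi ir)}\,d^*r .
\end{equation}

\subsection{Additive twists}

Let $N\mid q$ and $a\bar a\equiv1\pmod q$. The series $L(z,\phi;a/q)=\sum_{m\ge1}C_\phi(m)e(am/q)m^{-z}$ continues to an entire function. For $\Re z<0$ its functional equation (see \cite[Proposition~3.1]{HLN}) is
\begin{equation}\label{e:fe}
L(z,\phi;a/q)=\Big(\frac{2\pi}q\Big)^{2z-1}\sum_{l\ne0}\gamma_{\sgn l}(z)\,C_\phi(l)\,e(-\bar al/q)\,|l|^{z-1},
\end{equation}
where
\[
\gamma_+(z)=-\frac{\cos\pi z}\pi\prod_\pm\Gamma(1-z\pm\nu),\qquad
\gamma_-(z)=\frac{\cos\pi\nu}\pi\prod_\pm\Gamma(1-z\pm\nu).
\]
For holomorphic $\phi$ this means $\gamma_+=i^kj_\nu$ and $\gamma_-=0$. For Maass forms, $\gamma_+=(j_{-\nu}-j_\nu)/(2\sin\pi\nu)$, interpreted as a limit if $\nu=0$. In the strip $-1\le\Re z\le1-\theta-\epsilon$, both $\gamma_\pm$ are holomorphic and polynomially bounded in $\kappa+|z|$. Also $\gamma_-(z)\ll e^{-|\Im z|}$ there once $|\Im z|\ge2\kappa$.

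\begin{lemma}\label{lem:stirling}
Let $\Im s=t$, with $\Re s$ and $c$ bounded. If $\pm\omega\ge\max(4|r|,20(\kappa+|t|))$, then
\[
\frac{j_u(1-w)}{\cos\pi u}\gamma_+(s+w)=\varsigma_\pm(r)\,\cA(\omega,r)\,e^{i\Phi(\omega,r)},\qquad\varsigma_\pm(r)=\frac{\pm ie^{\pm i\pi u}}{\cos\pi u}.
\]
Here, with $\mathfrak l(y)=y\log(\pm y)-y$, the phase is the real function
\[
\Phi(\omega,r)=\mathfrak l(\omega+r)+\mathfrak l(\omega-r)-\mathfrak l(\omega+t+i\nu)-\mathfrak l(\omega+t-i\nu).
\]
The amplitude satisfies $\partial_\omega^j\partial_r^l\cA\ll|\omega|^{-2\Re s-j-l}$, and $\cA\sim|\omega|^{-2\Re s}$ when $|r|+\kappa+|t|=o(|\omega|)$.
\end{lemma}

\begin{proof}
By the reflection formula, the left side equals
\[
\frac{\Gamma(w+u)\Gamma(w-u)}{\Gamma(s+w+\nu)\Gamma(s+w-\nu)}\cdot
\frac{-\sin\pi(w-u)\cos\pi(s+w)}{\cos\pi u\,\sin\pi(s+w+\nu)\sin\pi(s+w-\nu)}.
\]
The second factor is $\varsigma_\pm(r)e^{\pm i\pi s}(1+O(e^{-|\omega|}))$. By Stirling's formula the first is
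\[
e^{\mp i\pi s}e^{i\Phi}\,\frac{(\pm(\omega+r))^{c+b-1/2}(\pm(\omega-r))^{c-b-1/2}}{((\omega+t)^2+\nu^2)^{\Re s+c-1/2}}\big(1+O(|\omega|^{-1})\big).
\]
Both statements persist when $\omega$ and $r$ vary in complex discs of radius $|\omega|/100$. Cauchy's estimate therefore gives the bounds on the derivatives.
\end{proof}

The factor $\varsigma_\pm(r)$ is bounded. It decays exponentially as $r\to\pm\infty$, and tends exponentially to $\pm2i$ as $r\to\mp\infty$. With $\beta=r^2+\nu^2+t^2$, we have
\begin{equation}\label{e:P}
P(\omega):=-\partial_\omega\Phi=\log\Big(1+\frac{2t\omega+\beta}{\omega^2-r^2}\Big),\qquad\partial_r\Phi=\log\frac{\omega+r}{\omega-r}.
\end{equation}

For real $x\ne0$ and $1/2\le\Re s<7/5$, define
\[
\Psi_s(x)=\frac1{2\pi i}\int_{(c)}\hat h(w)\gamma_{\sgn x}(s+w)|x|^{s+w-1}\,dw,\qquad-\tfrac75\le c<1-\theta-\Re s .
\]
This converges absolutely if $\Re s>1/2$ or $x<0$. By Lemma~\ref{lem:stirling}, the $\omega$-derivative of $\hat h(w)\gamma_+(s+w)$ is $O_{h,\phi,s}(|\omega|^{-1-2\Re s})$. So for $x\ne1$, one integration by parts shows that the integral converges locally uniformly up to $\Re s=1/2$. It also shows that $\Psi_s(x)\ll_{h,\phi,s}|x|^{\Re s-12/5}$ for $|x|\ge2$.

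The next proposition is a rearrangement of \cite[Theorems~1.3 and~1.4]{HLN}.

\begin{proposition}\label{prop:exact}
For $s=1/2+it$,
\begin{equation}\label{e:exact}
\cE(t;n,h)=\Big(\frac{2\pi}M\Big)^{2s-1}n^{s-1}\sum_{d\mid M}\frac{\mu(d)}d\sum_{m\ne0}\sigma_{1-2s}(m)\,C_\phi\Big(n+\frac{mM}d\Big)\Psi_s\Big(1+\frac{mM}{dn}\Big).
\end{equation}
A term with $n+mM/d=0$ is omitted.
\end{proposition}

\begin{proof}
Let $4/3<\Re s<7/5$. Expand the convolutions, apply the trace formula, and insert \eqref{e:hhat} with $c=-1/3$. By Weil's bound everything converges absolutely. For each $q$, open the Kloosterman sum, move to $c=-7/5$, and apply \eqref{e:fe}. This gives
\[
K=\zeta^{(M)}(2s)\bigg\{\frac{C_\phi(n)}{n^s}\int_\R h\,d^*r+(2\pi)^{2s-1}n^{s-1}\sum_{l\ne0}C_\phi(l)\Psi_s(l/n)\sum_{M\mid q}\frac{c_q(l-n)}{q^{2s}}\bigg\},
\]
again with absolute convergence. In the Ramanujan sum $c_q(m)=\sum_{q=q_1q_2,\,q_1\mid m}q_1\mu(q_2)$, put $d=(q_2,M)$. For squarefree $q_2$, the condition $M\mid q$ becomes $(M/d)\mid q_1$. Hence
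\[
\zeta^{(M)}(2s)\sum_{M\mid q}\frac{c_q(m)}{q^{2s}}=M^{1-2s}\sum_{d\mid M}\frac{\mu(d)}d\,\sigma_{1-2s}(md/M).
\]
Here $\sigma_{1-2s}$ vanishes at non-integers, and $\sigma_{1-2s}(0)=\zeta(2s-1)$. The terms $l\ne n$ give the right side of \eqref{e:exact}, which continues to $\Re s=1/2$ by the remarks above.

For the term $l=n$, continue to $1/2<\Re s<3/4$ and take $c=1/10$. Summing the residues to the left with Gauss's formula for ${}_2F_1(1)$ gives
\[
\frac1{2\pi i}\int_{(c)}j_{ir}(1-w)j_\nu(s+w)\,dw=\frac{\Gamma(2s-1)\Gamma(1-s+\nu+ir)}{\Gamma(s+\nu+ir)\Gamma(s-\nu+ir)\Gamma(s+\nu-ir)}.
\]
Combine this with \eqref{e:hhat2}, the expressions for $\gamma_+$ in terms of $j_{\pm\nu}$, and the reflection formula. The result is
\[
\Psi_s(1)=2\sin(\pi s)\Gamma(2s-1)\int_\R h(r)\Xi(s,r)\,d^*r .
\]
Since $2\sin(\pi s)\Gamma(2s-1)\zeta(2s-1)=(2\pi)^{2s-1}\zeta(2-2s)$, the term $l=n$ is the second term of $\cM$.
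\end{proof}

\section{Analytic properties of $\Psi_s(x)$}\label{s:kernel}

From now on $s=1/2+it$ and $\Psi=\Psi_s$. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$. Fix $\epsilon>0$, small in terms of $\eta$, and put $\Omega_0=100\,T^{1-\epsilon}G$. By \eqref{e:range},
\[
\Omega_0\ge100\,T^{\eta/2}\max(T,\kappa+|t|).
\]

\begin{lemma}\label{lem:low}
If $-7/5\le c\le1/2$ and $|\omega|\le\Omega_0$, then $\hat h(w)$ is negligible.
\end{lemma}

\begin{proof}
Let $g(\xi)=\int_\R h(r)e^{2ir\xi}\,d^*r$. Moving to $\Im r=b\sgn\xi$ and integrating by parts gives $g(\xi)\ll TG(1+G|\xi|)^{-A}e^{-2b|\xi|}$. By \eqref{e:hhat2}, the beta integral and analytic continuation,
\[
\hat h(w)=2^{2-2w}\Gamma(2w)\cos(\pi w)\int_\R g(\xi)(\cosh\xi)^{-2w}\,d\xi\qquad(c\ge-7/5).
\]
With a negligible error we insert a smooth cutoff to $|\xi|\ll T^{\epsilon/2}/G$. On its support, $w\log\cosh\xi$ has first derivative $O(T^{1-\epsilon/2})$ and higher derivatives $O(T^{2-\epsilon})$. So the $j$th derivative of the product of the cutoff and $(\cosh\xi)^{-2w}$ is $O(T^{j(1-\epsilon/2)})$. The Fourier transform of this product is therefore negligible at $2r$ when $|r|\ge T/2$. Since $h(r)$ is negligible for $|r|\le T/2$, the $\xi$-integral is negligible. Near the poles of $\Gamma(2w)$ we apply the maximum principle to $\hat h$.
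\end{proof}

Choose a smooth $V$, supported in $[1/2,2]$, with $\sum_{j\in\Z}V(2^{-j}y)=1$ for $y>0$. Let $\Omega$ run over $2^j\Omega_0$ with $j\ge0$. For $|r|\le\Omega/10$ and $x>0$, put
\[
I^\pm_\Omega(r,x)=\int_\R V(\pm\omega/\Omega)\,\cA(\omega,r)\,e^{i\Phi(\omega,r)}x^{i\omega}\,d\omega .
\]
By \eqref{e:crude} and the decay of $h$, the range $|r|>\Omega/10$ contributes $O(\Omega^{-A})$ to $\hat h(w)$ when $|\omega|\asymp\Omega$. Lemmas~\ref{lem:stirling} and~\ref{lem:low} thus give, for $x>0$, $x\ne1$ and $-7/5\le c\le1/2-\theta-\epsilon$,
\begin{equation}\label{e:decomp}
\Psi(x)=\frac{x^{s+c-1}}{2\pi}\sum_{\pm}\sum_\Omega\int_{|r|\le\Omega/10}h_1(r)\varsigma_\pm(r)I_\Omega^\pm(r,x)\,dr+O\big(T^{-A}|x|^{c-1/2}\big).
\end{equation}
For $x<0$ only the error term is present, because of the decay of $\gamma_-$.

\begin{lemma}\label{lem:I}
Let $|r|\le\Omega/10$ and $R_\Omega=1+|t|+|\beta|/\Omega$.
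\begin{enumerate}
\item We have $I^\pm_\Omega(r,x)\ll(1+\Omega|\log x|/R_\Omega)^{-A}$. If $t=0$, this holds with an extra factor $R_\Omega^{-1/2}$.
\item For any real $Y>0$,
\[
\sum_{0<|m|\le Y/2}|I_\Omega^\pm(r,1+m/Y)|\ll\frac Y\Omega\,R_\Omega^{1/2}
\]
after at most one exceptional term is removed. That term is $O((Y/\Omega)^{1/2}R_\Omega^{1/6})$. It occurs only if $P$ has a critical point $\omega_0$ with $\Omega/4\le\pm\omega_0\le4\Omega$ and $|m-Yt/\omega_0|<1/2$. In particular it does not occur when $t=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take the upper sign; the other is the same with $-t$ in place of $t$. By \eqref{e:P}, $P^{(j)}(\omega)\ll R_\Omega\Omega^{-1-j}$ for $j\ge0$ on the support of $V(\omega/\Omega)$. Put $D=\Omega R_\Omega^{-1/2}$. In the variable $y=\omega/D$, the phase $\vartheta=\Phi+\omega\log x$ has bounded derivatives of every order $\ge2$, and $\Omega V\cA$ has bounded derivatives of every order. The operator $(1+\vartheta'^2)^{-1}(1-i\vartheta'\partial_y)$ fixes $e^{i\vartheta}$. Its coefficients, and all their derivatives, are $O((1+|\vartheta'|)^{-1})$. Repeated integration by parts gives
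\begin{equation}\label{e:packet}
I^+_\Omega(r,x)\ll\int_{1/2}^2\big(1+D|\log x-P(\Omega v)|\big)^{-A}\,dv .
\end{equation}
If $|\log x|$ exceeds a large multiple of $R_\Omega/\Omega$, this is $O((D|\log x|)^{-A})$, which suffices for both claims in (1). Otherwise we use the trivial bound, except when $t=0$ and $R_\Omega\ge2$. In that case $|P'|\asymp R_\Omega/\Omega^2$, and the second derivative test gives $R_\Omega^{-1/2}$. This proves (1).

For (2), put $\lambda=Y/D$, $r_0=r/\Omega$ and
\[
f(v)=Y(e^{P(\Omega v)}-1)=\frac{p_1v+p_0}{v^2-r_0^2},\qquad p_1=\frac{2tY}\Omega,\quad p_0=\frac{\beta Y}{\Omega^2},\quad F=|p_0|+|p_1| .
\]
By \eqref{e:packet}, the $m$th term is $\ll\int_{1/2}^2(1+|m-f(v)|/\lambda)^{-2}\,dv$. We must bound the sum by $O(\lambda)$. This is clear if $\lambda\ge1$. It is also clear if $|f|\le1/2$ on $[1/2,2]$, since $m\ne0$. So assume $\lambda<1$ and $F\gg1$. We have $f\ll F$ and
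\[
f'(v)=-\frac{v}{(v^2-r_0^2)^2}\Big(p_1\Big(v+\frac{r_0^2}v\Big)+2p_0\Big),
\]
where $v+r_0^2/v$ has derivative $\asymp1$ on $[1/4,4]$.

If $f'$ has no zero in $[1/4,4]$, then $|f'|\asymp F$ on $[1/2,2]$. Taking $f$ as the variable of integration, we get $O(F)$ unit intervals, each contributing $O(\lambda/F)$.

Suppose instead that $f'(v_0)=0$ with $v_0\in[1/4,4]$, and put $\omega_0=\Omega v_0$. Then $f_0:=f(v_0)=p_1/(2v_0)=Yt/\omega_0$, and
\[
|f'(v)|\asymp F|v-v_0|\asymp(F|f(v)-f_0|)^{1/2}.
\]
Remove the integer $m$ with $|m-f_0|<1/2$, if there is one, and change variables on each side of $v_0$. The range $|f-f_0|\le1/4$ contributes $O(\lambda^2)$. The rest contributes $\ll\sum_{1\le j\ll F}\lambda(Fj)^{-1/2}\ll\lambda$.

For the removed term, the phase has second $v$-derivative $\asymp R'|v-v_0|$, where $R'=F\Omega/Y\ll R_\Omega$. We use the trivial bound for $|v-v_0|\le R'^{-1/3}$ and the second derivative test elsewhere. The term is then
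\[
\ll R'^{-1/3}\ll F^{1/2}R'^{-1/3}=(Y/\Omega)^{1/2}R'^{1/6}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:pointwise}}\label{s:pointwise}

Write $\langle r\rangle=1+||r|-T|/G$. For $\Omega\ge\Omega_0$,
\begin{equation}\label{e:weights}
h_1(r)\ll T\langle r\rangle^{-A},\qquad R_\Omega\ll T^\epsilon R\langle r\rangle^2,\qquad R\ll T^{1-\eta}G .
\end{equation}
Fix $d\mid M$ in \eqref{e:exact}, and put $Y=dn/M$ and $x_m=1+m/Y$.

If $|x-1|>1/2$, then \eqref{e:decomp}, \eqref{e:weights} and Lemma~\ref{lem:I}(1) give $\Psi(x)\ll T^{-A}|x|^{c-1/2}$. Take $c=1/2-\theta-\epsilon$ for $|x|\le1$, and $c=-7/5$ otherwise. We obtain
\begin{equation}\label{e:far}
\sum_{|m|>Y/2}\sigma_0(m)|C_\phi(nx_m)\Psi(x_m)|\ll T^{-A}n^{\theta+\epsilon}\sum_{m\ne0}\frac{|m|^\epsilon}{(1+|m|/Y)^{3/2}}\ll T^{-A}n^{\theta+2\epsilon}Y .
\end{equation}
For the other terms, here and in the following sections, we take $c=0$. Apply Lemma~\ref{lem:I}(2), sum the geometric series in $\Omega$, and integrate over $r$ using \eqref{e:weights}. This gives
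\[
\sum_{0<|m|\le Y/2}|\Psi(x_m)|\ll T^{2\epsilon}\big(YR^{1/2}+\delta_{t\ne0}(TGY)^{1/2}R^{1/6}\big).
\]
In this range $\sigma_{-2it}(m)C_\phi(nx_m)\ll n^{\theta+\epsilon}$. Multiplying by $1/(d\sqrt n)$ and summing over $d\mid M$ proves \eqref{e:pointwise}.

For \eqref{e:naverage}, the terms in \eqref{e:far} are negligible. For the others, Lemma~\ref{lem:I}(1) with $t=0$ gives a majorant $|\Psi(x_m)|\le\Psi_d^*(m)$ which is independent of $n\in[X,2X]$ and satisfies
\[
\sum_{0<|m|\le dX/M}\Psi^*_d(m)\ll T^{2\epsilon}\,\frac{dX}M\,R^{1/2}.
\]
Minkowski's inequality in $n$, together with \eqref{e:RS}, now gives \eqref{e:naverage}. \qed

\section{Proof of Theorem~\ref{thm:meansquare}}\label{s:meansquare}

The arguments of \S\ref{s:kernel} and \S\ref{s:pointwise} apply to each $h_U$, with the same $\Omega_0$. We write $h_{U,1}$ for the corresponding $h_1$. We may replace $R$ by
\[
R^*=|t|+\frac{T^2+\kappa^2}{TG}.
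\]
Apart from the factor $(nMT)^\epsilon n^{2\theta}$, the bound to be proved is $G^2R^*M^{-1}(1+n/(MTG))$.

Insert \eqref{e:decomp} in \eqref{e:exact}. We discard the following, in order:
\begin{itemize}
\item the terms $|m|>Y/2$, by \eqref{e:far};
\item the blocks $\Omega>T^{2A+6}$ and the range $|r|\notin[T/2,3T]$, by Lemma~\ref{lem:I}(2);
\item the terms $|m|>H:=T^{2\epsilon}YR^*/\Omega$, by Lemma~\ref{lem:I}(1).
\end{itemize}
Their total is $O(T^{-A}(nM)^{2\epsilon}n^\theta(n^{1/2}M^{-1}+M^{-1/2}))$, which is admissible. What remains is bounded by a sum of $O((MT)^\epsilon)$ expressions, one for each $d$, $\Omega$ and sign, of the form
\begin{equation}\label{e:piece}
\frac1{d\sqrt n}\int_{T/2\le|r|\le3T}|h_{U,1}(r)\,\cS(r)|\,dr,\qquad
\cS(r)=\int_\R V(\pm\omega/\Omega)\cA(\omega,r)e^{i\Phi(\omega,r)}S(\omega)\,d\omega,
\end{equation}
where
\[
S(\omega)=\sum_{0<|m|\le\min(H,Y/2)}\sigma_{-2it}(m)\,C_\phi(nx_m)\,x_m^{s-1+i\omega}.
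\]
The function $\cS$ does not depend on $U$.

The frequencies $\log x_m$ are $\gg1/Y$ apart. The mean value theorem for exponential sums therefore gives
\begin{equation}\label{e:mvt}
\int_{|\omega|\le2\Omega}|S(\omega)|^2\,d\omega\ll(\Omega+Y)\,n^\epsilon\sum_{m}C_\phi(nx_m)^2\ll n^{2\theta+2\epsilon}(\Omega+Y)H .
\end{equation}
By \eqref{e:P}, $\partial_\omega\partial_r\Phi=-2r/(\omega^2-r^2)$. Let $\omega,\omega'$ lie in the support of $V(\pm\,\cdot/\Omega)$, and let $T/4\le|r|\le4T$. Then $\Phi(\omega,r)-\Phi(\omega',r)$ has first $r$-derivative $\asymp T|\omega-\omega'|/\Omega^2$ in absolute value, and $j$th derivative $O(T^{2-j}|\omega-\omega'|/\Omega^2)$. Insert a smooth majorant in $r$, expand the square, and integrate by parts twice. We find
\[
\int_{T/2\le|r|\le3T}|\cS(r)|^2\,dr\ll\frac T{\Omega^2}\iint_{|\omega|,|\omega'|\le2\Omega}\frac{|S(\omega)S(\omega')|\,d\omega\,d\omega'}{(1+T^2|\omega-\omega'|/\Omega^2)^2}\ll\frac1T\int_{|\omega|\le2\Omega}|S(\omega)|^2\,d\omega .
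\]
Finally, both $\int|h_{U,1}(r)|\,dr$ and $\int_T^{2T}|h_{U,1}(r)|\,dU$ are $O(TG)$. By Cauchy's inequality, the mean square of \eqref{e:piece} over $U\in[T,2T]$ is
\[
\ll\frac{(TG)^2}{d^2nT}\int|\cS(r)|^2\,dr\ll n^{2\theta+2\epsilon}\,\frac{G^2(\Omega+Y)H}{d^2n}=(nT)^{2\epsilon}n^{2\theta}\,\frac{G^2R^*}M\Big(\frac1d+\frac n{M\Omega}\Big).
\]
Since $\Omega\ge T^{1-\epsilon}G$, the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:sharp}}

\subsection{The mean square}

All parameters are now bounded by a power of $T$, so the terms discarded in \S\ref{s:meansquare} are negligible. The only other use of $\theta$ there was the last step of \eqref{e:mvt}. On average over $n$ we can use \eqref{e:RS} instead. This proves the upper bound in (1).

For the lower bound, write \eqref{e:exact} as
\[
\cE(0;n,h_{U,G})=\frac1{\sqrt n}\sum_{m\ne0}\sigma^*(m)C_\phi(n+m)\Psi\Big(1+\frac mn\Big),\qquad\sigma^*(m)=\sum_{d\mid M}\frac{\mu(d)}d\sigma_0(md/M).
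\]
If $m=2jM$, then
\[
\sigma^*(m)=\sigma_0(2j)\prod_{p\mid M}\Big(1-\frac{v_p(2j)+2}{p\,(v_p(2j)+1)}\Big)\gg M^{-\epsilon},
\]
because every factor in the product is at least $1/4$. For the same $m$ and any $0<z<M$,
\begin{equation}\label{e:neighbours}
\sum_{0<|m'-m|\le z}|\sigma^*(m')|\ll T^\epsilon z/M ,
\end{equation}
provided $m\le T^{O(1)}$. Indeed, at most $2zd/M$ of these $m'$ are multiples of $M/d$.

We isolate a single $m$ by taking a Fourier coefficient in $U$. Fix a smooth nonzero $W\ge0$ supported in $[1,2]$. For $\xi\asymp1/G$, put
\[
\cT_\xi F=\int_\R W(U/T)e^{2iU\xi}F(U)\,dU .
\]

\begin{lemma}\label{lem:test}
Let $0<|x-1|\le1/2$ with $nx\in\Z$, and regard $\Psi(x)$ as a function of $U$. Then $\cT_\xi\Psi(x)$ is negligible unless $x=\cosh^2\xi'$ with $|\xi'-\xi|\le T^{\epsilon-1}$. In that case it is $O((TG)^{3/2})$. If $\xi'=\xi$, its absolute value is $\asymp(TG)^{3/2}$.
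\end{lemma}

\begin{proof}
We use \eqref{e:decomp}, with $|r|\asymp T$ and $\Omega\le T^{O(1)}$. First let $r>0$. Only the lower sign matters, and $\varsigma_-(r)=-2i$ up to a negligible error. The substitution $U=r+Gv$ gives, up to a negligible error,
\[
\cT_\xi h_{U,1}(r)=TG\,e^{2ir\xi}\,W_1(r/T),\qquad W_1(y)=\frac{2i}{\sqrt\pi}\,e^{-G^2\xi^2}yW(y)+o(1),
\]
where $W_1$ has bounded derivatives.

If $\Omega>T^{2-\epsilon}$, then $\partial_r^jI^-_\Omega\ll T^{(\epsilon-1)j}$ by \eqref{e:P}. Since $T\xi\gg T^\eta$, the $r$-integral is negligible.

Let $\Omega\le T^{2-\epsilon}$. As $\nu$ is fixed, we may set $\nu=0$ in $\Phi$ and absorb the difference, which is $O(1/\Omega)$, into $\cA$. The phase $\Phi+\omega\log x$ is then homogeneous of degree one in $(\omega,r)$. Its second $\omega$-derivative is $\asymp T^2/\Omega^3$, and $T^2/\Omega\ge T^\epsilon$. It has a stationary point only if $x=\cosh^2\xi'$ with $\xi'>0$. This point is $\omega=-r\coth\xi'$, and by homogeneity the phase there equals $r\partial_r\Phi=-2r\xi'$.

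Integration by parts shows that $I^-_\Omega$ is negligible unless $\xi'\asymp T/\Omega$. In that case, stationary phase with a parameter \cite[Main Theorem]{KPY} gives
\[
I_\Omega^-(r,x)=(r\xi')^{-1/2}e^{-2ir\xi'}W_\Omega(r/T)+O(T^{-A}),
\]
where $W_\Omega$ has bounded derivatives. Integrating over $r$ proves the first two claims. If $\xi'=\xi$, the stationary point has size $TG$, well beyond $\Omega_0$. The leading term of stationary phase then shows that $\sum_\Omega W_\Omega$ tends to a constant of modulus $\sqrt\pi$. So the $r$-integral is $\asymp T\cdot TG\cdot(T/G)^{-1/2}$ in absolute value.

For $r<0$, the same computation produces the factor $e^{-2ir(\xi+\xi')}$, and the integral is negligible.
\end{proof}

Put $J=X/(MG^2)\ge1$. For integers $j\in[J,2J]$ and $n\in[X,2X]$, define $\xi_j=\xi_j(n)>0$ by $\sinh^2\xi_j=2jM/n$. Then $\xi_j\asymp1/G$, and for fixed $n$ these points are $\gg GM/X\ge T^{\eta-1}$ apart. By Lemma~\ref{lem:test}, only the $m'$ with $|m'-2jM|\le MT^{-\eta/2}$ contribute to $\cT_{\xi_j}\cE$.

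Take $\ell^2$ norms over $n\in[X,2X]$. Since $2jM=o(X)$, the term $m'=2jM$ has norm $\gg(TG)^{3/2}M^{-\epsilon}$. By \eqref{e:neighbours} and Minkowski's inequality, the other terms have norm $O((TG)^{3/2}T^{\epsilon-\eta/2})$. The large sieve inequality in $U$ now gives
\[
J(TG)^3M^{-2\epsilon}\ll\sum_n\sum_j|\cT_{\xi_j}\cE|^2\ll T\sum_n\int_T^{2T}|\cE(0;n,h_{U,G})|^2\,dU .
\]
As $J(TG)^3/(XT^2)=TG/M$, this proves (1).

\subsection{A large individual error}

Choose $n\asymp G^2T^{2\epsilon}$ with $|C_\phi(n-1)|\gg1$. Here $Y=n$. The critical points of $P$ solve $t\omega^2+\beta\omega+tr^2=0$. For $|r|\sim T$ and $0<t\le T/G$, the only one with $|\omega|>|r|$ is $\omega_0\sim-T^2/t$. By continuity we can choose $t\sim T/\sqrt n$ so that $nt/\omega_0=-1$ at $r=T$. Then $t\asymp T^{1-\epsilon}/G$ and $|\omega_0|\asymp T^{1+\epsilon}G$.

We may restrict \eqref{e:decomp} to $||r|-T|\le GT^{\epsilon/2}$, where $nt/\omega_0=-1+o(1)$. So the only exceptional terms in Lemma~\ref{lem:I}(2) have $m=-1$, the lower sign, and $|\omega_0|/8\le\Omega\le8|\omega_0|$. As in \S\ref{s:pointwise}, all other terms contribute
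\[
\ll T^{O(\epsilon)}(nR)^{1/2}\ll T^{O(\epsilon)}(TG)^{1/2}.
\]

In the remaining terms $x=1-1/n$, and the factor $\varsigma_-$ restricts us to $r>0$. Put $\omega=\omega_0v$, with $\omega_0$ taken at $r=T$. The derivative of $\Phi(\omega,T)+\omega\log x$ with respect to $v$ has a double zero at $v=1$ and no other zero. Divided by $t$, it converges to $(1-1/v)^2$ with all derivatives. By \eqref{e:P}, the factor $e^{i\Phi(\omega,r)-i\Phi(\omega,T)}$ is $1+O(T^{-\epsilon/2})$ and has bounded $v$-derivatives. A change of variable near $v=1$ makes the phase a pure cube, and so
\[
\sum_{|\omega_0|/8\le\Omega\le8|\omega_0|}I_\Omega^-(r,x)=(z+o(1))\,t^{-1/3},\qquad|z|=2\pi\operatorname{Ai}(0)\ne0,
\]
with $z$ independent of $r$. Also $h_1(r)\varsigma_-(r)\sim\frac4\pi Te^{-(r-T)^2/G^2}$. These terms therefore contribute an amount of absolute value
\[
\asymp n^{-1/2}TG\,t^{-1/3}\gg T^{-\epsilon}(TG)^{1/2}(T/G)^{1/6}.
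\]
This dominates when $\epsilon$ is small in terms of $\eta$. Renaming $\epsilon$ gives (2). \qed

\section{Proof of Corollary~\ref{cor:determine}}

The hypothesis concerns only cusp forms, so we first bound the continuous part $K_{\rm cont}$ of $K(1/2,\phi;n,h)$. The negative power of $M$ below is what removes the level from the corollary.

\begin{lemma}\label{lem:cont}
If $(n,M)=1$, then $K_{\rm cont}\ll(nMT)^\epsilon M^{-1/2}(T+\kappa)$.
\end{lemma}

\begin{proof}
The cusps are indexed by $f\mid M$ and $v\in(\Z/f_1\Z)^\times$, where $f_1=(f,M/f)$. With $z=1/2+ir$, we have \cite[\S3]{DI}
\[
\tau_\cuspa(z,m)=\frac{2\pi^zm^{ir}}{\Gamma(z)}\Big(\frac{f_1}{fM}\Big)^z\sum_{(c,M/f)=1}c^{-2z}\sum_{\substack{a\bmod cf,\ (a,cf)=1\\ac\equiv-v\bmod f_1}}e\Big(\frac{am}{cf}\Big).
\]
Make the unitary change of basis from the classes $v$ to the characters modulo $f_1$. We represent these by primitive characters $\chi$ of conductor $q\mid f_1$, so that $q^2\mid M$. By the formula for imprimitive Gauss sums \cite[Lemma~3.1.3]{Miy}, the new coefficients are
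\[
\tau_{f,\chi}(m)=\alpha\,m^{ir}\sum_{(c,M/f)=1}\frac{\chi(c)}{c^{2z}}\sum_{a\mid(m,cf/q)}a\,\bar\chi\Big(\frac ma\Big)(\mu\chi)\Big(\frac{cf}{qa}\Big),\qquad\frac{|\alpha|^2}{\cosh\pi r}=\frac{4f_1}{\varphi(f_1)}\cdot\frac q{fM}.
\]
The double sum factors over the primes. Write $m=m_0m'$ with $m_0\mid M^\infty$ and $(m',M)=1$. The primes $p\nmid M$, together with $m'^{\,ir}$, give
\[
\frac{\lambda_\chi(m')}{L^{(M)}(1+2ir,\chi^2)},\qquad\lambda_\chi(m')=\sum_{aa'=m'}\chi(a)\bar\chi(a')(a'/a)^{ir}\in\R .
\]
At a prime $p\mid M$, each $a$ occurs with at most two values of $c$, and $a/c$ is at most the $p$-part of $f/q$. So these primes give $O(M^\epsilon\sigma_0(m_0)f/q)$. When $m_0=1$ we have $a=1$, and they give $O(M^\epsilon)$. Using $|L(1+2ir,\chi^2)|\gg(q(1+|r|))^{-\epsilon}$, we conclude that
\[
\frac{\tau_{f,\chi}(n)\overline{\tau_{f,\chi}(m)}}{\cosh\pi r}=\lambda_\chi(n)\lambda_\chi(m')\,\varpi(m_0),\qquad\varpi(m_0)\ll\frac{(M(1+|r|))^\epsilon\sigma_0(m_0)}M .
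\]
The sum over $m_0$ against $C_\phi(m_0)m_0^{-1/2}$ converges absolutely and costs $M^\epsilon$. The sum over $m'$ is a product of two twisted $L$-functions. Hence
\[
K_{\rm cont}\ll\frac{(nM)^\epsilon}M\sum_{q^2\mid M}\ \sideset{}{^*}\sum_{\chi\bmod q}\int_\R|h(r)|(1+|r|)^\epsilon\,|L(1/2+ir,\phi\otimes\chi)|^2\,dr .
\]
The conductor of $\phi\otimes\chi$ divides $\operatorname{lcm}(N,q^2)$, and hence divides $M$. For $|r|\le T'$, the approximate functional equation therefore has length $X'=(M^{1/2}(T'+\kappa))^{1+\epsilon}$. Separate its weight by Mellin inversion, and extract the part of the summation variable composed of primes dividing $M$. We then apply \eqref{e:RS} and the mean value theorem \cite[Theorem~6.4]{Mon}
\[
\sum_{\chi\bmod q}\int_{-T'}^{T'}\Big|\sum_{m\le X'}a_m\chi(m)m^{-ir}\Big|^2dr\ll(qT'+X')\sum_m|a_m|^2 .
\]
Since $q\le M^{1/2}$, the second moment over $\chi$ and $|r|\le T'$ is $O(X'^{1+\epsilon})$. The lemma follows from the decay of $h$.
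\end{proof}

Fix a small $\delta>0$, and let $Z=Z_0M\kappa$, where $Z_0$ is large in terms of $\delta$. We take $\eta$ and $\epsilon$ small in terms of $\delta$, and absorb powers $T^{O(\eta)}$ into $Z^\epsilon$. Put
\[
\Sigma(X)=\sum_{\substack{X\le n\le2X\\(n,M)=1}}\big(C_{\phi_1}(n)-C_{\phi_2}(n)\big)^2,\qquad Q=\kappa+|\nu_1^2-\nu_2^2| .
\]
The next lemma is the Rankin--Selberg argument of \cite{Sen} and \cite{HLN}, with the conductor computed more precisely.

\begin{lemma}\label{lem:distinct}
If $\phi_1\ne\phi_2$ and $X=Z^\delta MQ$, then $\Sigma(X)\gg XZ^{-\epsilon}$.
\end{lemma}

\begin{proof}
We first show that the conductor of $L(s,\phi_i\times\phi_j)$ divides $M^2$. Let $a$ be the larger of the two conductor exponents at $p$. If $a\le1$, the local components are unramified or unramified twists of the Steinberg representation, and the convolution has exponent $2a$. Let $a\ge2$. Each local parameter has trivial determinant, so a ramification group acts on it either trivially or without fixed vectors. Its two slopes are therefore equal, and at most $a/2-1$. The slopes of the tensor product obey the same bound, so its exponent is at most $4+4(a/2-1)=2a$.

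The archimedean conductor is $\ll|s|^4(1+|\nu_i+\nu_j|)^2(1+|\nu_i-\nu_j|)^2\ll|s|^4Q^2$. The convexity bound, which is unconditional by \cite{Li}, gives
\[
L^{(M)}(s,\phi_i\times\phi_j)\ll Z^{O(\epsilon)}|s|^{2}(MQ)^{1/2}\qquad(\Re s=1/2+\epsilon).
\]
For $i\ne j$ this function is entire. For $i=j$ its residue at $s=1$ is $\gg Z^{-\epsilon}$, by \cite{HL} and Siegel's theorem. Also
\[
\sum_{(n,M)=1}C_{\phi_i}(n)C_{\phi_j}(n)n^{-s}=\frac{L^{(M)}(s,\phi_i\times\phi_j)}{\zeta^{(M)}(2s)}.
\]
Bound $\Sigma(X)$ below by a smoothly weighted sum, expand the square, and shift contours. The residues give $\gg XZ^{-\epsilon}$. The remaining integrals are $O(Z^{O(\epsilon)}(XMQ)^{1/2})=O(XZ^{O(\epsilon)-\delta/2})$.
\end{proof}

We now prove the corollary. Suppose $\phi_1\ne\phi_2$. Let $\kappa^{3/4}Z^\delta\le T\le\kappa Z^\delta$, and assume that the central values agree for $|r_j|\le4T$. Take $G=T^{1-\eta}$ and $h=h_{T,G}$. Then \eqref{e:range} holds, and $R^{1/2}\ll Z^\epsilon(T+\kappa)/T$ for both forms.

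Let $\bar\ell_i$ be the average of $\ell_{\phi_i}$ with respect to the positive measure $h(r)\,d^*r$. By Stirling's formula, $\ell_{\phi_i}(r)=\sum_\pm\log(1+|\nu_i\pm ir|)+O(1)$. Hence
\begin{equation}\label{e:ell}
\log(TG)-O(1)\le\bar\ell_i\le2\log(T+|\nu_i|)+O(1).
\end{equation}
Put $\Lambda_i=\bar\ell_i+\log(M/4\pi^2)+\sum_{p\mid M}\frac{\log p}{p-1}+2\gamma_0$. The discrete parts of the two moments agree up to a negligible error. Let $\cE_i(n)$ be the error term for $\phi_i$. For $(n,M)=1$ and $n\le Z^{O(1)}$, equation \eqref{e:main} and Lemma~\ref{lem:cont} give
\begin{equation}\label{e:relation}
C_{\phi_1}(n)(\Lambda_1-\log n)-C_{\phi_2}(n)(\Lambda_2-\log n)\ll\frac{Z^\epsilon\sqrt n}{T^2}\Big(\frac{T+\kappa}{\sqrt M}+|\cE_1(n)|+|\cE_2(n)|\Big).
\end{equation}
Taking $n=1$ and using \eqref{e:pointwise}, we get
\begin{equation}\label{e:n1}
\bar\ell_1-\bar\ell_2=\Lambda_1-\Lambda_2\ll Z^\epsilon\,\frac{T+\kappa}{\sqrt M\,T^2}.
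\end{equation}

Suppose that
\begin{equation}\label{e:goal}
Q\,(T+\kappa)^2\ll Z^{-2\delta}T^4 .
\end{equation}
Then $X=Z^\delta MQ$ satisfies $X\ll Z^{-\delta}MT^4/(T+\kappa)^2\le Z^{-\delta}MT^2$. By \eqref{e:ell}, $\Lambda_1-\log n\ge1$ for $n\le2X$. Squaring \eqref{e:relation} and using \eqref{e:n1}, \eqref{e:RS} and \eqref{e:naverage}, we obtain
\[
\Sigma(X)\ll Z^\epsilon\,\frac{X^2(T+\kappa)^2}{MT^4}\Big(1+\frac X{MT^2}\Big)\ll XZ^{\epsilon-\delta}.
\]
This contradicts Lemma~\ref{lem:distinct}. It remains to choose $T$ so that \eqref{e:goal} holds.

If $\nu_1^2=\nu_2^2$, take $T=\kappa^{3/4}Z^\delta$. If $\kappa\le Z^{12\delta}$, take $T=\kappa Z^\delta\le Z^{13\delta}$ and use $Q\ll\kappa^2$.

Otherwise take $T=\kappa^{5/6}Z^\delta$, so that $T\le\kappa Z^{-\delta}$. In this case \eqref{e:n1} forces the archimedean parameters to be close. Say $\kappa=1+|\nu_1|$. Then $\bar\ell_1=2\log\kappa+O(1)$, so \eqref{e:ell} and \eqref{e:n1} give $|\nu_2|\asymp\kappa$. Consequently
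\[
\ell_{\phi_i}(r)=\log|r^2+\nu_i^2|+O(1/\kappa)\qquad(|r|\le3T).
\]
The bound \eqref{e:n1} also holds for the window $h_{2T,G}$. By the mean value theorem for integrals, there are two values of $r$, equal to $T+O(T^{1-\eta/2})$ and $2T+O(T^{1-\eta/2})$, at which
\[
|r^2+\nu_1^2|-|r^2+\nu_2^2|\ll Z^\epsilon\kappa^3/T^2\le Z^{-\delta}T^2 .
\]
If $\nu_1^2$ and $\nu_2^2$ had opposite signs, the left side would be $\pm(2r^2+\nu_1^2+\nu_2^2)$. This cannot be so small at both values of $r$. Hence the signs agree, and $Q\ll Z^\epsilon\kappa^3/T^2$. The left side of \eqref{e:goal} is then $\ll Z^\epsilon\kappa^5/T^2=Z^{\epsilon-6\delta}T^4$, as required.

Since $\delta$ is arbitrary, the corollary follows. \qed

\end{document}
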